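# On 3-connected cubic graphs with an induced tree meeting all edges but one

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 3-connected cubic graph is shown to have an induced tree meeting all its edges, with at most one exception, exactly when it is upper-embeddable. This settles a conjecture of Nedela, Seifrtová and Škoviera and answers their question on random cubic graphs.

All graphs below are finite. They are simple unless called multigraphs.

For a connected graph $H$ put $\beta(H)=|E(H)|-|V(H)|+1$. Let $\gamma(H)$ be the largest number of disjoint pairs of adjacent edges whose removal leaves $H$ connected. By [2, 3], this number is the maximum orientable genus of $H$. The *deficiency* of $H$ is $\xi(H)=\beta(H)-2\gamma(H)$, and $H$ is *upper-embeddable* if $\xi(H)\le 1$. A partition $\{A,J\}$ of the vertices of a cubic graph is *coherent* if $A$ induces a tree and $J$ spans at most one edge.

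Payan and Sakarovitch [4] found coherent partitions in cyclically 4-edge-connected cubic graphs of order $2 \pmod 4$. Glover and Marušič [5] used such partitions to construct Hamiltonian cycles and paths in Cayley graphs. Nedela, Seifrtová and Škoviera [6] removed the restriction on the order. They also covered the 3-connected cubic graphs whose decomposition along 3-edge-cuts has at most one factor with odd $\beta$, and they gave 2-connected upper-embeddable cubic graphs with no coherent partition.

The same authors conjectured that a 3-connected cubic graph has a coherent partition if and only if it is upper-embeddable. They also asked whether almost all cubic graphs have one. We shall prove the conjecture and deduce a positive answer to the question.

Our counting resembles that of Grinberg [1]. He gave a face the weight "length minus two" and observed that inserting a chord does not alter the total. Our count is dual in form and needs no planarity. The *weight* of a vertex is its degree minus two, and contracting an edge that is not a loop does not alter the total.

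Let $G$ be a connected cubic graph of order $n$, so that every weight is one and $\beta(G)=n/2+1$. Write $d(P)$ for the number of edges of $G$ leaving a vertex set $P$. If $A$ induces a tree, contraction of that tree gives $|A|=d(A)-2$. If the complement $J$ of $A$ spans $e$ edges, then $d(A)=3|J|-2e$. Therefore
$$\beta(G)=2|J|-e. \tag{1}$$
As in [1], the weights yield an arithmetic obstruction: when $4$ divides $n$, the number $e$ is odd, so $J$ cannot be independent. The task is to attain $e=1$.

One half of the conjecture is easy and known [6]. Given a coherent partition, keep one edge from each vertex of $J$ to $A$, and regard the other two edges at that vertex as a pair. If $e=1$, two of these pairs overlap, and we discard one of them. This leaves $|J|-e$ disjoint pairs whose removal keeps $G$ connected. By (1), $\xi(G)\le e\le 1$.

For the other half we need three known facts.

a) *If $H$ is connected, has maximum degree at most three and has $\xi(H)=0$, then some $\beta(H)/2$ vertices, each of degree three in $H$, can be deleted so as to leave a tree* (see [7]).

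Indeed, suppose $\beta(H)>0$, and remove $\beta(H)/2$ pairs so as to leave a spanning tree $T$. The common vertex of a pair has degree three and is a leaf of $T$. Different pairs have different common vertices. Deleting these leaves destroys every edge outside $T$ and leaves a tree.

b) By a *division* of a connected graph $H$ we mean a partition of its vertices into *parts* that induce connected subgraphs. A part $P$ is *odd* or *even* according to the parity of $\beta(P)=\beta(H[P])$. An edge joining different parts is a *link*. For a division $\mathcal P$ with $p$ parts, $k$ odd parts and $\ell$ links, put
$$f(\mathcal P)=p+k-\ell .$$
*Nebeský's theorem* [8] *states that*
$$\max_{\mathcal P} f(\mathcal P)=\xi(H)+1. \tag{2}$$
It is usually stated with an arbitrary set of deleted edges in place of the links. The maximum is the same, since restoring an edge inside a component never lowers the expression. We also have
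$$\beta(H)=\sum_{P\in\mathcal P}\beta(P)+\ell-p+1, \tag{3}$$
so $f(\mathcal P)\equiv\beta(H)+1 \pmod 2$. If a part $P$ is replaced by a division $\mathcal Q$ of $H[P]$, then $f$ changes by $f(\mathcal Q)-1$ for even $P$, and by $f(\mathcal Q)-2$ for odd $P$.

c) *Let $K$ be a set of nodes of a loopless multigraph. Suppose that every connected subgraph, with node set $S$ say, has at most $|S|-1+|S\cap K|$ edges. Then the edges can be split into a forest and a remainder, in such a way that each edge of the remainder is assigned to one of its ends in $K$ and no node receives two edges.*

This is a case of the matroid partition theorem [9]. That theorem says that a set is a union of independent sets of two matroids, with rank functions $r_1$ and $r_2$, provided $|X|\le r_1(X)+r_2(X)$ for all its subsets $X$. Take the cycle matroid and the transversal matroid of incidence with $K$. Let $K(Y)$ be the set of nodes of $K$ met by an edge set $Y$. Summing the hypothesis over components gives $|Y|\le r_1(Y)+|K(Y)|$. By König's theorem, $r_2(X)=|X\setminus Y|+|K(Y)|$ for some $Y\subseteq X$. The required inequality follows.

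Now let $G$ be 3-connected, cubic and upper-embeddable. If $\xi(G)=0$, then a) and (1) give a coherent partition with $e=0$. So let $\xi(G)=1$. Then $\beta(G)$ is odd and at least three.

Take $\gamma(G)=(\beta(G)-1)/2$ disjoint pairs of adjacent edges whose removal leaves $G$ connected. Let $w$ be the common vertex of one of them, and put $H=G-w$. After the pairs are removed, $w$ has degree one. Hence the other pairs lie in $H$, and their removal leaves $H$ connected. Since $\beta(H)=\beta(G)-2$ is odd, we get $\xi(H)=1$. By (2), the largest value of $f$ on divisions of $H$ is two. We call a division attaining it *tight*.

Every even part $P$ of a tight division has $\xi(H[P])=0$. Otherwise (2) would provide a division of $H[P]$ that increases $f$. So a) applies to every even part.

For odd parts we need more freedom. Call an odd part $P$ *flexible* if the following holds for every vertex $z\in P$ at which an edge of $G$ leaves $P$. Exactly one edge leaves $P$ at $z$, and there is a set $J_P\subseteq P$ such that

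1) $z\in J_P$ and $|J_P|=(\beta(P)+1)/2$;

2) $H[P]-J_P$ is a tree;

3) no edge of $G$ leaves $P$ at a vertex of $J_P\setminus\{z\}$.

We claim that in a tight division with as many parts as possible, all odd parts are flexible. Let $P$ be one of them, and let $\mathcal Q$ be a division of $H[P]$ with at least two parts. By the choice of the division, $f(\mathcal Q)<2$. Since $f(\mathcal Q)$ is even,
$$f(\mathcal Q)\le 0. \tag{4}$$
It follows that $H[P]$ has no bridge, because the two sides of a bridge would form a division with $f=2+1-1=2$. As $P$ is odd, it has more than one vertex. So a vertex $z$ as above has degree exactly two in $H[P]$. The graph $H[P]-z$ is then connected, and its Betti number $\beta$ equals $\beta(P)-1$.

Adjoining the part $\{z\}$ to any division of $H[P]-z$ adds one part and two links, and so lowers $f$ by one. By (4), every division of $H[P]-z$ has $f\le 1$. By (2), this graph has deficiency zero. Apply a) to it, and let $J_P$ consist of $z$ and the vertices supplied by a). Those vertices have all three neighbours in $P$, so 1)–3) hold. The claim is proved.

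Among the tight divisions whose odd parts are all flexible, we now fix one, $\mathcal P$, with as few parts as possible. Let it have $p$ parts, $k$ odd parts and $\ell$ links. Thus
$$\ell=p+k-2. \tag{5}$$

Consider a family $S$ of at least two parts whose union is connected in $H$. Let $k(S)$ be the number of its odd parts and $\ell(S)$ the number of links between its members. Then
$$\ell(S)\le |S|+k(S)-2. \tag{6}$$
To see this, put $\sigma=|S|+k(S)-\ell(S)$ and merge the members of $S$ into one part. The value of $f$ changes by $1-\sigma$ if the new part is even, and by $2-\sigma$ if it is odd. It cannot increase, so $\sigma\ge 1$. If $\sigma=1$, the new part must be even. The new division is then tight, has only flexible odd parts, and has fewer parts than $\mathcal P$. This is impossible, so $\sigma\ge 2$, which is (6).

Next we locate the edge that will lie inside $J$. Regard each part $P$ as a single vertex of weight $d(P)-2$, where $d(P)$ includes the edges to $w$. By (5), the total weight of the parts is
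$$2\ell+3-2p=2k-1 .$$
Since $G$ is 3-connected, each part has weight at least one. Hence
$$p\le 2k-1. \tag{7}$$
Suppose that every edge leaving an odd part ended in an even part. These edges would be distinct links, so $\ell\ge 3k$. Then (5) would give $p\ge 2k+2$, contrary to (7).

Consequently $G$ has an edge $s$ that joins an odd part either to $w$ or to another odd part. Call the one or two odd parts met by $s$ *special*, and let $K$ be the set of the other odd parts.

Let $\Gamma$ be the multigraph whose nodes are the parts and whose edges are the links other than $s$. If $s$ ends at $w$, then $\Gamma$ has $\ell$ edges and $|K|=k-1$. Otherwise it has $\ell-1$ edges and $|K|=k-2$. In both cases (5) gives
$$|E(\Gamma)|=p-1+|K|. \tag{8}$$

We check the hypothesis of c) for $\Gamma$. Take a connected subgraph with node set $S$; we may assume $|S|\ge 2$. If $S$ contains at most one special part, then $|S\cap K|\ge k(S)-1$, and (6) is sufficient. If $S$ contains two special parts, then $|S\cap K|=k(S)-2$. In that case $s$ is counted in $\ell(S)$ but is not an edge of $\Gamma$, so (6) is again sufficient.

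Thus c) splits $E(\Gamma)$ into a forest $F$ and a set of edges assigned to distinct members of $K$. By (8), $F$ is a spanning tree of $\Gamma$, and every member of $K$ receives exactly one link.

It remains to assemble $J$. For $P\in K$, let $z_P$ be the end in $P$ of the link assigned to $P$. For a special part $P$, let $z_P$ be the end of $s$ in $P$. In each odd part, choose $J_P$ according to 1)–3) with $z=z_P$. In each even part, let $J_P$ be the set given by a). Put
$$J=\{w\}\cup\bigcup_{P\in\mathcal P}J_P .$$

The only vertices of the sets $J_P$ at which an edge leaves their part are the vertices $z_P$. The only edge leaving at $z_P$ is the assigned link or $s$. So the links that survive in $G-J$ are exactly those of $F$. The graph $G-J$ therefore consists of the trees $H[P]-J_P$, joined according to the spanning tree $F$, and it is itself a tree.

By (3) and (5), $\sum_P\beta(P)+k=\beta(H)+1$. Hence
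$$|J|=1+\frac12\Bigl(\sum_{P\in\mathcal P}\beta(P)+k\Bigr)=\frac{\beta(G)+1}{2}.$$
Now (1) gives $e=1$, so $s$ is the only edge spanned by $J$. We have obtained the following result.

**Theorem.** *A 3-connected cubic graph has a coherent partition if and only if it is upper-embeddable.*

Three remarks are in order. The first concerns the method. Passing to a finest tight division imitates the usual proof of the Gallai–Edmonds theorem, and Szigeti [10] used matroid partition in a similar way for graphic matroid parity. What is added here is the coarsening that gives (6), together with the weight count (7) that produces $s$. That count is the only use of 3-connectivity. By the examples in [6], 2-connectivity would not be enough.

Second, the same count sharpens the main theorem of [6]. *If $G$ is a cyclically 4-edge-connected cubic graph whose order is divisible by four, then any prescribed edge $uv$ is the edge spanned by $J$ in some coherent partition.*

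To prove this, take a division of the connected graph $G-u-v$, with parameters $p,k,\ell$. Every part has weight at least one. An odd part $P$ has weight at least two. For if $d(P)=3$, the complement of $P$ has an odd number $t\ge 3$ of vertices and spans $(3t-3)/2\ge t$ edges, so three edges would separate two cycles. Thus $2\ell+4-2p\ge p+k$, which gives
$$f\le 2-\tfrac12(p-k)\le 2 .$$
Since $\beta(G-u-v)=\beta(G)-3$ is even, $f$ is odd. Hence $f\le1$ and $\xi(G-u-v)=0$. Adding $u$ and $v$ to the set given by a) yields a set $J$ of size $(\beta(G)+1)/2$ whose complement induces a tree. By (1), $uv$ is the only edge of $J$.

Third, for a 3-connected upper-embeddable cubic graph, the theorem gives an induced tree on $\lfloor(3n-2)/4\rfloor$ vertices. No induced forest of a cubic graph of order $n$ is larger [4]. Without upper-embeddability, it may happen that no largest induced forest is a tree.

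For instance, take a 3-connected cubic graph $B$ with no Hamiltonian path [11], and replace each vertex by a triangle. One vertex per triangle must be deleted to destroy all cycles. This many suffice: orient the cycles of a 2-factor of $B$, and delete from each triangle the end of its outgoing edge. But if such a deletion left a tree, the surviving edges of $B$ would form a spanning tree of maximum degree two, that is, a Hamiltonian path.

We turn to two applications. A uniformly random labelled cubic graph of even order $n$ is 3-connected with probability tending to one [12]. Also with probability tending to one, its cycles can be destroyed by deleting $\lceil(n+2)/4\rceil$ vertices [13]. For a connected cubic graph, this last property is equivalent to upper-embeddability [7, 6]. So the theorem applies to almost all cubic graphs.

The other application returns to Hamiltonian cycles, by the construction of [5]. For a 3-connected plane cubic graph $G$, let $L(G)$ be the truncation of its dual. It has $3n$ vertices and one hexagonal face for each vertex of $G$. Two of these hexagons share an edge if the corresponding vertices are adjacent, and they are disjoint otherwise. Each vertex of $L(G)$ lies on exactly two of them.

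For a coherent partition $\{A,J\}$, the hexagons of $A$ form a disc with all their vertices on its boundary. Each hexagon has Grinberg weight four. By (1), the boundary cycle has length
$$4|A|+2=3n-2e .$$
If $e=1$, the two missed vertices are the ends of the edge shared by the two adjacent hexagons of $J$. Each has a neighbour on the cycle, so the cycle can be opened and extended to a Hamiltonian path.

The two applications may be stated together.

**Corollary.** *Almost all cubic graphs have a coherent partition. If $G$ is a 3-connected upper-embeddable plane cubic graph of order $n$, then $L(G)$ has a Hamiltonian cycle when $n\equiv2\pmod 4$. When $n\equiv0\pmod4$, it has a cycle missing only two adjacent vertices, and a Hamiltonian path.*

A small graph not covered by the theorems of [6] quoted above is the truncated tetrahedron, whose five factors are copies of $K_4$ and all have odd $\beta$. Number its triangles $1,2,3,4$. Let $J$ consist of both ends of the edge from triangle $1$ to triangle $4$, the vertex of triangle $2$ adjacent to triangle $4$, and the vertex of triangle $3$ adjacent to triangle $1$. The other eight vertices induce a path, whose hexagons bound a cycle through $34$ of the $36$ vertices of $L(G)$.

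**References**

1. E. Grinberg, On planar regular graphs degree three without Hamiltonian cycles, *Latvian Math. Yearbook* 4 (1968), 51–58 (in Russian; English translation on arXiv, 2009).
2. N. P. Khomenko, N. A. Ostroverkhy, V. A. Kusmenko, The maximum genus of a graph, in *φ-Transformations of Graphs*, Kiev, 1973.
3. N. H. Xuong, How to determine the maximum genus of a graph, *J. Combin. Theory Ser. B* 26 (1979), 217–225.
4. C. Payan, M. Sakarovitch, Ensembles cycliquement stables et graphes cubiques, *Cahiers Centre Études Rech. Opér.* 17 (1975), 319–343.
5. H. Glover, D. Marušič, Hamiltonicity of cubic Cayley graphs, *J. Eur. Math. Soc.* 9 (2007), 775–787.
6. R. Nedela, M. Seifrtová, M. Škoviera, Decycling cubic graphs, arXiv:2309.11606.
7. Y. Huang, Y. Liu, Maximum genus and maximum nonseparating independent set of a 3-regular graph, *Discrete Math.* 176 (1997), 149–158.
8. L. Nebeský, A new characterization of the maximum genus of a graph, *Czechoslovak Math. J.* 31 (1981), 604–613.
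9. J. Edmonds, D. R. Fulkerson, Transversals and matroid partition, *J. Res. Nat. Bur. Standards* 69B (1965), 147–153.
10. Z. Szigeti, On the graphic matroid parity problem, *J. Combin. Theory Ser. B* 88 (2003), 247–260.
11. B. Grünbaum, T. S. Motzkin, Longest simple paths in polyhedral graphs, *J. London Math. Soc.* 37 (1962), 152–160.
12. N. C. Wormald, The asymptotic connectivity of labelled regular graphs, *J. Combin. Theory Ser. B* 31 (1981), 156–167.
13. S. Bau, N. C. Wormald, S. Zhou, Decycling numbers of random regular graphs, *Random Structures Algorithms* 21 (2002), 397–413.

**Annotation**

Vertex weights are applied to the extremal divisions in Nebeský's formula. They show that every 3-connected upper-embeddable cubic graph splits into an induced tree and a set spanning at most one edge.
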